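\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MK}{M^{\mathcal{K}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Schur test approach to matrix weighted extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nieraeth's extrapolation theorem from matrix weighted Lebesgue spaces to directional Banach function spaces, including its quantitative bound and both endpoints. The Muckenhoupt condition of the extrapolating weight is verified by comparing its values at two points and applying Schur's test, and the Rubio de Francia algorithm is summed as a series of non-negative numbers. The proof needs no John ellipsoids, reducing matrices, matrix geometric means, Filippov selections, or infinite Minkowski sums. It gives explicit constants and uses no saturation hypothesis.
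\end{abstract}

\maketitle

\subsection*{Notation}
Our functions are defined on $\R^d$ and take values in $\F^n$, where $\F$ is the real or the complex field. The space of measurable such functions is $L^0(\R^d;\F^n)$. We write $u\cdot v=\sum_j u_j\overline{v_j}$, $|u|$ for the Euclidean norm, and $e_1,\ldots,e_n$ for the standard basis. Cubes $Q$ are parallel to the axes, and
\[
\langle h\rangle_Q:=\frac1{|Q|}\int_Q h\dd x,\qquad
\langle h\rangle_{p,Q}:=|Q|^{-\frac1p}\big\||h|\big\|_{L^p(Q)}.
\]
The exponent conjugate to $p\in[1,\infty]$ is $p'$. Any factor raised to the power $\frac1\infty=0$ is to be omitted.

\section{Introduction}

\subsection{Matrix weights}
A matrix weight is a measurable map $W:\R^d\to\F^{n\times n}$ whose values are a.e.\ Hermitian and positive definite. It defines the space $L^p_W$ with norm $\|f\|_{L^p_W}:=\||Wf|\|_{L^p(\R^d)}$. The matrix Muckenhoupt condition goes back to Nazarov, Treil, and Volberg \cite{NT96,Vo97}. In the normalization of \cite{Ni24}, $W\in A_p$ means that $W^{-1}$ is locally in $L^{p'}$ and that, with a fixed constant $C$, each cube $Q$ and each $u\in\F^n$ admit a vector $v\neq0$ with
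\begin{equation}\label{eq:Ap}
\langle Wu\rangle_{p,Q}\,\langle W^{-1}v\rangle_{p',Q}\leq C|u\cdot v|.
\end{equation}
The least such $C$ is $[W]_p$.

Bownik and Cruz-Uribe \cite{BC22} extended Rubio de Francia extrapolation to these weights, and introduced a convex-set valued maximal operator for this purpose. Off-diagonal versions are due to Cruz-Uribe and \c{S}irin \cite{CS25} and to Waters \cite{Wa26}. All of these arguments use \emph{reverse factorization}, whose basic case builds an $A_p$ weight from two $A_1$ weights. For $n=1$ this step is immediate, but for matrices it is one of the delicate parts of \cite{BC22}. It has since been revisited in \cite{ZZ24,BCHYY26}; see also \cite{CCE25} for the related problem of interpolating the spaces $L^p_W$.

\subsection{Directional Banach function spaces}
Nieraeth \cite{Ni24} showed that one can extrapolate to spaces that do not come from any matrix weight. We recall her setting. For $f\in L^0(\R^d;\F^n)$, put $\K(f)(x):=\{\lambda f(x):|\lambda|\leq1\}$. A Banach space $\X\subseteq L^0(\R^d;\F^n)$ is an \emph{$\F^n$-directional Banach function space} if it has the following two properties.
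\begin{itemize}
\item \emph{Directional ideal property:} if $f\in\X$ and $g$ is measurable with $g(x)\in\K(f)(x)$ a.e., then $g\in\X$ and $\|g\|_\X\leq\|f\|_\X$.
\item \emph{Non-degeneracy:} the only measurable $g$ with $\int f\cdot g\dd x=0$ for all $f\in\X$ is $g=0$.
\end{itemize}
The K\"othe dual $\X'$ consists of the measurable $g$ with
\[
\|g\|_{\X'}:=\sup_{\|f\|_\X\leq1}\int_{\R^d}|f\cdot g|\dd x<\infty,
\]
and it clearly has the directional ideal property. The space $\X$ is \emph{K\"othe reflexive} if $\X''=\X$ isometrically.

Let $\K$ be the family of non-empty closed convex subsets of $\F^n$ that are invariant under multiplication by unimodular scalars. A map $F:\R^d\to\K$ is measurable if $\{x:F(x)\cap U\neq\varnothing\}$ is measurable for every Borel set $U$. A \emph{selection} of $F$ is a measurable function $s$ with $s(x)\in F(x)$ a.e. The space $\X[\K]$ consists of the measurable $F$ whose selections form a bounded subset of $\X$, and $\|F\|_{\X[\K]}$ is the supremum of their norms. By the directional ideal property,
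\begin{equation}\label{eq:Kf}
\|\K(f)\|_{\X[\K]}=\|f\|_\X.
\end{equation}
If the selections of $F$ are locally integrable, then $\MK F(x)$ is defined as the smallest member of $\K$ that contains $\langle s\rangle_Q$ for every selection $s$ and every cube $Q\ni x$. The notation $\MK:\X[\K]\to\X[\K]$ means that $\MK$ is defined on $\X[\K]$ and maps it boundedly into itself. We abbreviate its norm to $\|\MK\|_{\X[\K]}$.

\subsection{Main result}
We prove the extrapolation theorem \cite[Theorem~A]{Ni24} in its general form \cite[Theorem~6.1]{Ni24}. For the statement about a single operator, take $S$ to be the identity on $L^0(\R^d;\F^n)$.

\begin{TheoremLetter}\label{thm:A}
Let $1\leq p\leq\infty$, let $\phi:[0,\infty)\to[0,\infty)$ be increasing, and let $S$ map a set $V$ into $L^0(\R^d;\F^n)$. Assume that $T:\bigcup_{W\in A_p}S^{-1}(L^p_W)\to L^0(\R^d;\F^n)$ satisfies
\[
\|Tf\|_{L^p_W}\leq\phi([W]_p)\|Sf\|_{L^p_W}
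\qquad\text{whenever $W\in A_p$ and $Sf\in L^p_W$.}
\]
Let $\X$ be a K\"othe reflexive $\F^n$-directional Banach function space such that
\[
\MK:\X[\K]\to\X[\K]\ \text{ if $p>1$},\qquad
\MK:\X'[\K]\to\X'[\K]\ \text{ if $p<\infty$}.
\]
Then, for every $f\in V$ with $Sf\in\X$, the function $Tf$ is defined, belongs to $\X$, and
\[
\|Tf\|_\X\leq 4n\,\phi\Big(8n^2\|\MK\|_{\X[\K]}^{\frac1{p'}}\|\MK\|_{\X'[\K]}^{\frac1p}\Big)\|Sf\|_\X.
\]
\end{TheoremLetter}

In \cite{Ni24} the two dimensional constants are not specified, and $\X$ and $\X'$ are also assumed to be component-wise saturated.

The outline of the proof is the one used in \cite{Ni24} and, for $n=1$, in \cite{CMP11,CMM22}: majorize a function in $\X$ and a function in $\X'$ by $A_1$ objects, and take a geometric mean. In \cite{Ni24} the majorants are Minkowski series of convex sets. Handling them takes monotone convergence and Riesz--Fischer theorems for $\X[\K]$, a compactness argument for the tails, and Filippov's selection theorem. The weight is then obtained from three results of \cite{BC22}: the correspondence between $A_1$ convex bodies and $A_1$ norm functions, the measurable John ellipsoid theorem, and reverse factorization. The last of these is needed for weights that do not commute. In that generality it rests on a duality theorem for geometric means of norms, which is derived from the geometric mean of positive matrices.

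Our main observation is that monotonicity of the geometric mean is enough. Suppose that $\sigma(x,\cdot)$ is a family of norms and that the functions $\sigma(\cdot,u)$ are scalar $A_1$ weights, uniformly in $u\neq0$. Expanding $u$ in a basis adapted to the point $x$ gives
\[
\sigma(y,u)\leq k(x,y)\,\sigma(x,u),
\]
where the averages of the scalar kernel $k(x,\cdot)$ over cubes containing $x$ are bounded. Inequalities of this kind pass directly to dual norms and to geometric means. The resulting two-point inequality for the weight is exactly what Schur's test needs to bound the averaging operators.

Since this argument only asks for a scalar $A_1$ condition in each direction, we can also sum support functions instead of sets, and Tonelli's theorem replaces the theory of Minkowski series. The only fact quoted from set-valued analysis is Castaing's description of measurability, which is stated in Section~\ref{sec:extrapolation}. No result of \cite{BC22} or \cite{Ni24} is used.

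Several ingredients have a history. Two-point formulations of the matrix Muckenhoupt conditions are due to Roudenko \cite{Ro03} and to Frazier and Roudenko \cite{FR04}, and Proposition~\ref{prop:norm}\ref{it:kernel} is a version of the passage from convex-set valued to matrix $A_1$ weights in \cite[Section~7]{BC22} and \cite[Proposition~4.4]{Wa26}. The use of geometric means of norms comes from \cite{BC22}, and the statement of Theorem~\ref{thm:factor} is, up to constants, that of \cite[Lemma~6.5]{Ni24}. The three lemmas below are variants of classical facts, and we include their proofs.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:norm} attaches a matrix weight and a kernel to a norm function.
\item Section~\ref{sec:muckenhoupt} proves reverse factorization by Schur's test.
\item Section~\ref{sec:extrapolation} constructs the majorants and proves Theorem~\ref{thm:A}.
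\end{itemize}

\section{Norm functions}\label{sec:norm}

A \emph{norm function} is a function $\rho(x,u)$ on $\R^d\times\F^n$ that is measurable in $x$ for each $u$ and is a norm in $u$ for a.e.\ $x$. Pointwise statements about norm functions are meant for all vectors and all cubes, and for all points outside one null set. The dual
\[
\rho^*(x,v):=\sup_{u\neq0}\frac{|u\cdot v|}{\rho(x,u)}
\]
is again a norm function, since the supremum can be restricted to a countable dense set. We write $\rho\in A_1(C)$ if
\begin{equation}\label{eq:A1}
\langle\rho(\cdot,u)\rangle_Q\leq C\rho(x,u)\qquad(x\in Q).
\end{equation}

\begin{proposition}\label{prop:norm}
Let $\rho$ be a norm function.
\begin{enumerate}[(a)]
\item\label{it:matrix} There is a matrix weight $W$ with $\rho(x,u)\leq|W(x)u|\leq2n\rho(x,u)$.
\item\label{it:kernel} If $\rho\in A_1(C)$, then there is a measurable $k_\rho\geq0$ on $\R^d\times\R^d$ with
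\[
\rho(y,u)\leq k_\rho(x,y)\rho(x,u),
\]
and with $\langle k_\rho(x,\cdot)\rangle_Q\leq2nC$ whenever $x\in Q$.
\end{enumerate}
\end{proposition}

Both parts come from Auerbach's device of maximizing a determinant. Giving up a factor $2$ makes the choice measurable.

\begin{lemma}\label{lem:basis}
For every norm function $\rho$ there is a measurable map $B:\R^d\to\F^{n\times n}$, taking countably many values, all invertible, such that
\[
\tfrac12\max_j|c_j|\leq\rho(x,B(x)c)\leq\sum_{j=1}^n|c_j|\qquad(c\in\F^n).
\]
\end{lemma}

\begin{proof}
Call a matrix \emph{admissible at $x$} if its columns lie in the closed unit ball of $\rho(x,\cdot)$. These matrices form a compact set which is the closure of its interior. Let $\delta(x)\in(0,\infty)$ be the maximum of $|\det|$ on this set, and fix a dense sequence $(B_m)$ in $\F^{n\times n}$. Then $\delta(x)$ is the supremum of $|\det B_m|$ over the $B_m$ admissible at $x$, so $\delta$ is measurable. Let $B(x)$ be the first $B_m$ that is admissible at $x$ and satisfies $|\det B_m|>\frac12\delta(x)$.

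The upper bound is the triangle inequality. For the lower bound we may assume that $\rho(x,B(x)c)=1$. Replacing the $j$th column of $B(x)$ by $B(x)c$ gives an admissible matrix with determinant $c_j\det B(x)$. Hence $|c_j|\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Write $u=B(x)c$, with $B$ as in the lemma. For \ref{it:matrix}, take $W:=\sqrt n\,(BB^*)^{-1/2}$. Then $|W(x)u|=\sqrt n\,|c|$, and
\[
\rho(x,u)\leq\sum_j|c_j|\leq\sqrt n\,|c|\leq n\max_j|c_j|\leq2n\rho(x,u).
\]
For \ref{it:kernel}, take $k_\rho(x,y):=2\sum_j\rho(y,B(x)e_j)$, which is measurable because $B$ has countably many values. Then
\[
\rho(y,u)\leq\sum_j|c_j|\,\rho(y,B(x)e_j)\leq k_\rho(x,y)\rho(x,u).
\]
If $x\in Q$, then \eqref{eq:A1} gives $\langle k_\rho(x,\cdot)\rangle_Q\leq2C\sum_j\rho(x,B(x)e_j)\leq2nC$.
\end{proof}

\section{The Muckenhoupt condition}\label{sec:muckenhoupt}

\begin{theorem}[Reverse factorization]\label{thm:factor}
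Let $1\leq p\leq\infty$ and let $\sigma,\tau$ be norm functions. Assume that $\sigma\in A_1(C_0)$ if $p>1$, and that $\tau\in A_1(C_1)$ if $p<\infty$. Then there is a $W\in A_p$ with $[W]_p\leq4n^2C_0^{1/p'}C_1^{1/p}$ and
\begin{equation}\label{eq:factor}
|W(x)u|\leq2n\,\sigma^*(x,u)^{\frac1{p'}}\tau(x,u)^{\frac1p},\qquad
|W(x)^{-1}v|\leq\sigma(x,v)^{\frac1{p'}}\tau^*(x,v)^{\frac1p}.
\end{equation}
\end{theorem}

We check the $A_p$ condition through its standard description by averaging operators, see \cite{NT96,Go03}. Only the following direction is needed.

\begin{lemma}\label{lem:average}
Let $1\leq p\leq\infty$ and let $W$ be a matrix weight such that
\begin{equation}\label{eq:average}
\big\langle W\langle h\rangle_Q\big\rangle_{p,Q}\leq C\langle Wh\rangle_{p,Q}
\end{equation}
for all cubes $Q$ and all bounded $h\in L^0(\R^d;\F^n)$. Then $W\in A_p$ and $[W]_p\leq C$.
\end{lemma}

\begin{proof}
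Fix $Q$, and put $N(u):=\langle Wu\rangle_{p,Q}$ and $E_m:=\{x\in Q:\|W(x)\|+\|W(x)^{-1}\|\leq m\}$. Taking $h=\ind_{E_m}u$ with $|E_m|>0$ shows that $N$ is finite, so it is a norm. If $\psi$ is bounded and vanishes outside some $E_m$, then \eqref{eq:average} with $h=W^{-1}\psi$ gives
\[
|\langle\psi\cdot W^{-1}v\rangle_Q|=|\langle h\rangle_Q\cdot v|\leq N(\langle h\rangle_Q)N^*(v)\leq C\langle\psi\rangle_{p,Q}N^*(v).
\]
Taking the supremum over $\langle\psi\rangle_{p,Q}\leq1$ and letting $m\to\infty$, we obtain $\langle W^{-1}v\rangle_{p',Q}\leq CN^*(v)$ for all $v$. In particular, $W^{-1}$ is locally in $L^{p'}$. Given $u$, the Hahn--Banach theorem provides a $v$ with $N^*(v)=1$ and $|u\cdot v|=N(u)$, and this $v$ satisfies \eqref{eq:Ap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Define
\[
\gamma(x,v):=\sigma(x,v)^{\frac1{p'}}\tau^*(x,v)^{\frac1p},\qquad
\rho(x,u):=\sup_{v\neq0}\frac{|u\cdot v|}{\gamma(x,v)}.
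\]
The function $\gamma(x,\cdot)$ need not be convex, but it is continuous, homogeneous of degree one, and positive away from $0$. So the supremum is finite and can be restricted to a countable dense set, and $\rho$ is a norm function. Let $W$ be the weight that Proposition~\ref{prop:norm}\ref{it:matrix} attaches to $\rho$. The two estimates in \eqref{eq:factor} follow, respectively, from
\[
|u\cdot v|=|u\cdot v|^{\frac1{p'}}|u\cdot v|^{\frac1p}\leq\sigma^*(x,u)^{\frac1{p'}}\tau(x,u)^{\frac1p}\gamma(x,v)
\]
and from $|u\cdot v|\leq\rho(x,u)\gamma(x,v)\leq|W(x)u|\gamma(x,v)$.

To bound $[W]_p$, we compare two points $x$ and $y$. By Proposition~\ref{prop:norm}\ref{it:kernel},
\[
\sigma(y,v)\leq k_\sigma(x,y)\sigma(x,v),\qquad
\tau^*(y,v)\leq k_\tau(y,x)\tau^*(x,v),
\]
the second inequality being the dual of $\tau(x,u)\leq k_\tau(y,x)\tau(y,u)$. We use the first only if $p>1$ and the second only if $p<\infty$. With $k(x,y):=k_\sigma(x,y)^{1/p'}k_\tau(y,x)^{1/p}$, it follows that $\gamma(y,v)\leq k(x,y)\gamma(x,v)$. Hence $\rho(x,u)\leq k(x,y)\rho(y,u)$, and therefore
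\begin{equation}\label{eq:twopoint}
|W(x)u|\leq2n\,k_\sigma(x,y)^{\frac1{p'}}k_\tau(y,x)^{\frac1p}\,|W(y)u|.
\end{equation}

What remains is Schur's test. Let $h$ be bounded and let $x\in Q$. By \eqref{eq:twopoint} with $u=h(y)$, H\"older's inequality, and the bound $\langle k_\sigma(x,\cdot)\rangle_Q\leq2nC_0$,
\begin{align*}
|W(x)\langle h\rangle_Q|
&\leq\frac{2n}{|Q|}\int_Qk_\sigma(x,y)^{\frac1{p'}}k_\tau(y,x)^{\frac1p}|W(y)h(y)|\dd y\\
&\leq2n(2nC_0)^{\frac1{p'}}\Big(\frac1{|Q|}\int_Qk_\tau(y,x)|W(y)h(y)|^p\dd y\Big)^{\frac1p}.
\end{align*}
If $p=\infty$, the last factor is to be read as $\langle Wh\rangle_{\infty,Q}$. If $p<\infty$, we take $p$th powers, average over $x\in Q$, and use Tonelli's theorem and $\langle k_\tau(y,\cdot)\rangle_Q\leq2nC_1$. In both cases we obtain \eqref{eq:average} with $C=4n^2C_0^{1/p'}C_1^{1/p}$, and Lemma~\ref{lem:average} finishes the proof.
\end{proof}

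\section{Extrapolation}\label{sec:extrapolation}

In this section $\X$ is a K\"othe reflexive $\F^n$-directional Banach function space, and $\Y$ is either $\X$ or $\X'$, so that $\Y'$ is the other one. For both choices,
\begin{equation}\label{eq:span}
\text{if $u\in\F^n$ and $f\cdot u=0$ a.e.\ for every $f\in\Y$, then $u=0$.}
\end{equation}
For $\Y=\X$ this is non-degeneracy applied to the constant function $u$. For $\Y=\X'$ it holds because that function has norm zero in $\X''=\X$.

\begin{theorem}[Rubio de Francia algorithm]\label{thm:rdf}
Suppose that $\MK:\Y[\K]\to\Y[\K]$ with norm $a$. For each $f\in\Y$ and $\alpha>\|f\|_\Y$ there is a norm function $\sigma\in A_1(2a)$ such that $\sigma^*(x,f(x))\leq1$ a.e.\ and
\begin{equation}\label{eq:pairing}
\int_{\R^d}\sigma(x,g(x))\dd x\leq2\alpha\|g\|_{\Y'}\qquad(g\in\Y').
\end{equation}
\end{theorem}

We will build $\sigma$ from the support functions
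\[
h_F(x,u):=\sup_{w\in F(x)}|w\cdot u|\in[0,\infty].
\]
Castaing's theorem \cite[Theorem~8.1.4]{AF09} says that $F:\R^d\to\K$ is measurable if and only if it has selections $s_1,s_2,\ldots$ such that $\{s_j(x):j\geq1\}$ is dense in $F(x)$ for a.e.\ $x$. This permits the usual interchange of a supremum and an integral, as in \cite{HU77}.

\begin{lemma}\label{lem:support}
Suppose that $\MK:\Y[\K]\to\Y[\K]$, and let $F\in\Y[\K]$. Then, for $g\in\Y'$, $u\in\F^n$, and $x\in Q$,
\[
\int_{\R^d}h_F(y,g(y))\dd y\leq\|F\|_{\Y[\K]}\|g\|_{\Y'},\qquad
\langle h_F(\cdot,u)\rangle_Q\leq h_{\MK F}(x,u).
\]
\end{lemma}

\begin{proof}
Let $g$ be any measurable function. Among $s_1(y),\ldots,s_J(y)$, take the first vector that maximizes $|s_j(y)\cdot g(y)|$, and multiply it by a unimodular scalar so that its product with $g(y)$ becomes non-negative (use the scalar $1$ if the product is zero). This defines selections $t_J$ of $F$ with
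\[
0\leq t_J(y)\cdot g(y)\uparrow h_F(y,g(y))\quad\text{a.e.}
\]
If $g\in\Y'$, then $\int t_J\cdot g\dd y\leq\|F\|_{\Y[\K]}\|g\|_{\Y'}$. If $g$ is the constant $u$, then $\langle t_J\cdot u\rangle_Q=\langle t_J\rangle_Q\cdot u\leq h_{\MK F}(x,u)$, because $\langle t_J\rangle_Q\in\MK F(x)$. Both claims follow by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdf}]
Put $f_0:=f$. By \eqref{eq:span}, the subspaces $\{u\in\F^n:\psi\cdot u=0\text{ a.e.}\}$, $\psi\in\Y$, have trivial intersection. So do finitely many of them, say those belonging to $f_1,\ldots,f_m$. After rescaling these $m$ functions, we have $\sum_{j=0}^m\|f_j\|_\Y\leq\alpha$. Note that $a>0$, since a non-zero function has a non-zero average over some cube. Define
\[
F_{j,k}:=(\MK)^k\K(f_j),\qquad
\sigma(x,u):=\sum_{j=0}^m\sum_{k=0}^\infty(2a)^{-k}h_{F_{j,k}}(x,u).
\]
By \eqref{eq:Kf} we have $\|F_{j,k}\|_{\Y[\K]}\leq a^k\|f_j\|_\Y$. Applying Lemma~\ref{lem:support} term by term thus gives \eqref{eq:pairing}, as well as
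\begin{equation}\label{eq:sigmaA1}
\langle\sigma(\cdot,u)\rangle_Q\leq\sum_{j=0}^m\sum_{k=0}^\infty(2a)^{-k}h_{F_{j,k+1}}(x,u)\leq2a\,\sigma(x,u)\qquad(x\in Q).
\end{equation}
The terms with $k=0$ show that $|f_j(x)\cdot u|\leq\sigma(x,u)$. For $j=0$ this is the bound $\sigma^*(x,f(x))\leq1$.

Since $\sigma(x,\cdot)$ is subadditive and absolutely homogeneous, it remains to check that it is definite and finite. If $\sigma(x,u)=0$, then $\sigma(\cdot,u)=0$ a.e.\ by \eqref{eq:sigmaA1}. Hence $f_j\cdot u=0$ a.e.\ for all $j$, and $u=0$. Next, consider the subspace $E:=\{u\in\F^n:\sigma(\cdot,u)<\infty\text{ a.e.}\}$. By \eqref{eq:sigmaA1}, $\sigma(x,u)<\infty$ implies $u\in E$. So \eqref{eq:pairing} shows that every $g\in\Y'$ takes its values in $E$ a.e., and \eqref{eq:span} for $\Y'$ gives $E^\perp=\{0\}$. Thus $\sigma(x,e_1),\ldots,\sigma(x,e_n)$ are finite for a.e.\ $x$, and at such points $\sigma(x,\cdot)$ is finite.
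\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $a:=\|\MK\|_{\X[\K]}$ if $p>1$ and $b:=\|\MK\|_{\X'[\K]}$ if $p<\infty$. Let $Sf\in\X$ and $g\in\X'$, and fix $\alpha>\|Sf\|_\X$ and $\beta>\|g\|_{\X'}$. Applying Theorem~\ref{thm:rdf} to $Sf$ in $\X$ and to $g$ in $\X'$, we obtain norm functions $\sigma$ and $\tau$ with
\begin{align*}
\sigma&\in A_1(2a),&\sigma^*(x,Sf(x))&\leq1,&\int_{\R^d}\sigma(x,g(x))\dd x&\leq2\alpha\beta,\\
\tau&\in A_1(2b),&\tau^*(x,g(x))&\leq1,&\int_{\R^d}\tau(x,Sf(x))\dd x&\leq2\alpha\beta.
\end{align*}
If $p=1$ we skip the first line and put $\sigma(x,u):=|u|$. If $p=\infty$ we skip the second line and put $\tau(x,u):=|u|$.

Theorem~\ref{thm:factor} provides a $W\in A_p$ with $[W]_p\leq8n^2a^{1/p'}b^{1/p}$ and
\[
|W(x)Sf(x)|\leq2n\,\tau(x,Sf(x))^{\frac1p},\qquad
|W(x)^{-1}g(x)|\leq\sigma(x,g(x))^{\frac1{p'}}.
\]
Consequently,
\[
\|Sf\|_{L^p_W}\leq2n(2\alpha\beta)^{\frac1p},\qquad
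\|g\|_{L^{p'}_{W^{-1}}}\leq(2\alpha\beta)^{\frac1{p'}}.
\]
In particular $Tf$ is defined. By H\"older's inequality and the hypothesis on $T$,
\[
\int_{\R^d}|Tf\cdot g|\dd x
\leq\phi([W]_p)\|Sf\|_{L^p_W}\|g\|_{L^{p'}_{W^{-1}}}
\leq4n\,\phi\big(8n^2a^{\frac1{p'}}b^{\frac1p}\big)\alpha\beta.
\]
Let $\alpha\downarrow\|Sf\|_\X$ and $\beta\downarrow\|g\|_{\X'}$, and take the supremum over $\|g\|_{\X'}\leq1$. This shows that $Tf\in\X''=\X$, with the stated bound.
\end{proof}

\end{document}
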